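# Time-periodic solutions of nonlinear wave, plate and Schrödinger equations without separation or Diophantine hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentile and Procesi construct small Gevrey time-periodic solutions of nonlinear PDEs on tori and cubes. They assume a Diophantine condition, a separation property of the small divisors, and non-degeneracy of the bifurcation equation. We show that the Diophantine condition can be dropped, and that separation can be replaced by an upper Weyl bound. This gives periodic solutions, for a set of frequencies of density one, of nonlinear wave and Schrödinger equations on arbitrary planar domains of finite area and closed surfaces, and of plate equations on arbitrary domains of finite measure up to dimension four. These wave and plate solutions are analytic in time. We also treat the completely resonant cubic wave equation on every rectangle and on the three-dimensional cube.

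## 1. Introduction

### 1.1 Known results

Theorem 1 of Gentile and Procesi [GP] gives small periodic solutions on $\mathbb T^d$ and $[0,\pi]^d$ for a set of frequencies of density one. Besides structural conditions on the linear part, it assumes:

- a Diophantine bound on the nonzero unperturbed divisors (Hypothesis 1(2));
- a non-degenerate solution of the bifurcation equation (Hypothesis 2);
- a partition of the small divisors into small, well separated clusters (Hypothesis 3).

The Fourier coefficients of the solutions decay like $e^{-c|\nu|^{1/2}}$.

Separation is the basic tool of the method of Craig–Wayne [CW] and Bourgain [B1, B2, B3]. Berti and Bolle [BB2] weakened it and obtained Sobolev solutions. The theory now covers Zoll manifolds [BBP], compact Lie groups and homogeneous spaces [BP, BCP], and tori with a potential [BB3]. All these works use detailed information on the eigenvalues and eigenfunctions of a special geometry. On a general compact manifold, almost global existence is known [BBGI], but it does not produce periodic orbits.

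On tori, KAM theory gives solutions analytic in time for Schrödinger and beam equations [EK, EGK]. You and Yuan [YY] obtain every Gevrey index larger than one for Schrödinger equations with a convolution potential; they also question the analyticity stated in [B3]. For the wave equation, the recent paper [XYY] obtains Gevrey periodic solutions under Diophantine conditions on the mass. For completely resonant wave equations, families of positive measure are known on an interval [GMP, BB1] and for radial solutions on $\mathbb S^3$ [Si].

### 1.2 Setting

Let $\Omega$ be a finite measure space and $H=L^2(\Omega)$. Let $A$ be a real self-adjoint operator on $H$, bounded below, with compact resolvent and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We consider two equations, and attach an exponent $b$ to each:

$$v_{tt}+Av=f(x,v),\qquad v\text{ real},\quad b=2, \tag{W}$$

$$iv_t+Av=f(x,v,\bar v),\qquad b=1. \tag{S}$$

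Here
$$f=\sum_{j+k\ge p+1}a_{jk}(x)v^j\bar v^k,\qquad p\ge1,$$
with real coefficients satisfying $\|a_{jk}\|_\infty\le C^{j+k}$. In (W) only $k=0$ occurs. In (S) we assume that $\partial_vf$ is real-valued, as follows from condition (1.3) of [GP]. Let $f_0$ be the part of $f$ of degree $p+1$.

We assume one of the following.

**(A) Weyl bound.** The domain of $A$ is contained in $L^\infty$, and $\#\{j:\lambda_j\le E\}\le CE$ for $E\ge1$.

**(B) The equations of [GP], in any dimension.** Here $\Omega=\mathbb T^d$ and $|\hat a_{jk}(\xi)|\le C^{j+k}e^{-c|\xi|}$. In (W), $A=-\Delta+\mu$ or $A=(P(-\Delta)+\mu)^2$. In (S), $A=P(-\Delta)+\mu$. The mass $\mu\in\mathbb R$ is arbitrary, and $P$ is convex and strictly increasing with $P(0)=0$. The Dirichlet problem on $[0,\pi]^d$ is included as in [GP]: $H$ consists of the functions odd in each $x_i$, and $a_{jk}$ is even in each $x_i$ when $j+k$ is odd, and odd in each $x_i$ otherwise.

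Let $\mathcal Y$ be the real Hilbert space of functions $u=\sum_n u_ne^{int}\in L^2(\mathbb T;H)$ with all $u_n$ real-valued. For (W) we also require $u_{-n}=u_n$. Fix $\lambda>0$ and a sign $\varsigma=\pm1$. Let $\Pi$ be the orthogonal projection onto
$$\mathcal K=\{u\in\mathcal Y: Au_n=\lambda n^bu_n\text{ for all }n\}.$$
This space may be infinite-dimensional. Our only further hypothesis concerns the bifurcation equation.

**(ND)** There is $q\in\mathcal K\setminus\{0\}$ with $\|q_n\|_H\le Ce^{-c|n|}$ and
$$\varsigma n^bq_n=[\Pi f_0(q)]_n\qquad(n\in\mathbb Z),$$
such that the linearized equation $\varsigma n^bw_n=[\Pi f_0'(q)w]_n$ has no nonzero solution $w\in\mathcal K$.

Some symmetry restriction such as $\mathcal Y$ is necessary, because $\partial_tq$ always solves the linearized equation. The applications in [GP] likewise use real amplitudes or solutions even in time.

### 1.3 Results

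**Theorem 1.** *Assume (ND) and either (A) or (B). Fix $\beta\in(0,1)$. There is a measurable set $\mathcal E\subset(0,\infty)$ with*
$$\lim_{\varepsilon\to0}\varepsilon^{-1}|\mathcal E\cap(0,\varepsilon)|=1$$
*such that for each $\varepsilon\in\mathcal E$ the equation has a solution*
$$v(t)=\varepsilon^{1/p}u(\omega t),\qquad \omega^b=\lambda-\varsigma\varepsilon,\qquad u\in\mathcal Y,$$
*with the following properties.*

1. *$\|u_n\|_\infty+\|Au_n\|_\infty\le Ce^{-c|n|^{1-\beta}}$. In case (B), also $|\hat u(n,\xi)|\le Ce^{-c(|n|+|\xi|)^{1-\beta}}$.*
2. *For (W) in case (A), $\|u_n\|_\infty+\|Au_n\|_\infty\le Ce^{-c|n|}$.*
3. *$\|u-q\|_\infty\to0$ as $\varepsilon\to0$. Moreover $\|u-q\|_\infty\le C\varepsilon^{1/p}$ if $q$ has finitely many time harmonics, or if the nonzero numbers $|\lambda_j-\lambda n^b|$ are at least $c(1+|n|)^{-C}$.*

In the next two results all the hypotheses are verified. The remainders are arbitrary terms of the form allowed in §1.2.

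**Corollary 2 (arbitrary domains).** *Let $\Omega$ be any open subset of $\mathbb R^d$ of finite measure, with the Dirichlet Laplacian, or any closed Riemannian $d$-manifold. Let $\phi$ be a real eigenfunction for a simple eigenvalue of $-\Delta$, for instance the ground state if $\Omega$ is connected. Suppose $\int a\phi^4\ne0$. For all but countably many $\mu$ with $-\Delta+\mu>0$, case (A) of Theorem 1 applies to*

$$\begin{aligned}
v_{tt}-\Delta v+\mu v&=a(x)v^3+O(v^4)&&(d=2),\\
v_{tt}+(-\Delta+\mu)^2v&=a(x)v^3+O(v^4)&&(d\le4),\\
iv_t-\Delta v+\mu v&=a(x)|v|^2v+O(|v|^4)&&(d=2),
\end{aligned}$$

*with $q$ a multiple of $\phi\cos t$ or $\phi e^{it}$.*

**Corollary 3 (completely resonant waves).** *Theorem 1 applies to the Dirichlet problem for*
$$v_{tt}-\Delta v=\pm v^3+O(v^4),$$
*with $\lambda=\lambda_1$, on every planar rectangle (case (A)) and on $[0,\pi]^3$ (case (B)).*

### 1.4 What is new

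Theorem 1 improves on [GP] in three ways.

- **Separation is removed under (A).** Nothing is assumed about gaps, multiplicities, localization of eigenfunctions, boundary regularity or parity.
- **The Diophantine hypothesis is removed** in both cases. The decay assumption on the inverse in Hypothesis 2 is removed too.
- **The regularity is higher.** Gevrey index 2 becomes any index larger than 1, and becomes analyticity in time for (W) under (A). For the wave equation on $\mathbb T^2$ or the square, in the setting of [GP], the solutions are analytic in $(t,x)$; see §7.

To my knowledge, Corollary 2 is the first construction of such families for the wave equation, or for Schrödinger equations without gauge invariance, on a general domain or manifold of dimension larger than one. To my knowledge, Corollary 3 is the first positive-measure result for the massless cubic Dirichlet problem on a square or a cube.

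We treat the three classes of PDEs (1.1), (1.4), (1.5) of [GP], within the symmetry class $\mathcal Y$. We do not treat the other Fourier multipliers allowed by their abstract formulation, nor the wave equation on a general three-dimensional domain.

**Method.** We regard the linearized operator as an operator-valued matrix in the time frequency $n$ alone. Under (A) we show that its inverse decays on most short intervals of $n$. For (W) this comes from a Hilbert–Schmidt average. For (S) it comes from Jensen's formula and a bound for $\sum j^{it}$. These two arguments (§5.2 and §5.3) replace separation.

The other tools are classical: a Newton scheme as in [CW], eigenvalue variation as in [BB2], resolvent expansions as in [FS], the Combes–Thomas estimate [CT], subharmonicity of Green's functions as in [B3], and, in case (B), Bourgain's chain argument [B1, B2].

## 2. The main linear estimate

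We may assume $\beta\le1/400$. We write $\langle x\rangle=1+|x|$, and $\|\cdot\|$ for $L^2$ norms and the corresponding operator norms. Constants $C,c>0$ may depend on $A,f,q,\beta$, but not on the parameters $h,\theta,N$ below.

**Spaces.** In case (A), let $X=L^\infty$ and $s=1$. In case (B), let $\|u\|_X=\sum\langle\xi\rangle^s|\hat u(\xi)|$, where $s=s(d,\beta)\ge1$ is fixed in §6. For large $E$ and $|z|\le E/2$,

$$\|\mathbf 1_{A\le E}\|_{H\to X}\le E^C,\qquad \|(A-z)^{-1}\mathbf 1_{A>E}\|_{X\to X}\le C. \tag{2.1}$$

In case (A) this follows from $\|u\|_\infty\le C(\|Au\|+\|u\|)$, which holds by the closed graph theorem. In case (B) it is immediate in the Fourier basis.

Define
$$\|u\|_\sigma=\sum_n\langle n\rangle^se^{\sigma|n|}\|u_n\|_X.$$
For a family indexed by $\theta$ in a subset of $[1,2]$, let $|u|_\sigma$ be the supremum of this norm plus the Lipschitz constant in $\theta$. Both are algebra norms.

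Put
$$V_*=(\partial_vf_0(q),\partial_{\bar v}f_0(q)),\qquad \psi=(1-\Pi)f_0(q).$$
By (ND) and (2.1), there is $\sigma_*\in(0,1]$ such that $q$, $V_*$ and $\psi$ have finite $\|\cdot\|_{2\sigma_*}$ norm. Let $\sigma_\infty=\sigma_*/2$ for (W) in case (A), and $\sigma_\infty=0$ otherwise. To a large real number $N$ we attach

$$\sigma=\sigma_\infty+N^{-\beta}\le\sigma_*,\qquad \eta=\frac{\beta}{300}N^{-\beta}. \tag{2.2}$$

**Rescaling.** Write $\varepsilon=h\theta$ with $\theta\in[1,2]$ and $h$ small, and put $\alpha=\lambda-\varsigma h\theta\in[\lambda/2,2\lambda]$. The equation for $u$ is $Du=F(u)$, where $D$ acts on $u_n$ by
$$D_n=h^{-1}(A-\alpha n^b)=h^{-1}(A-\lambda n^b)+\varsigma\theta n^b,$$
and $F(u)=\theta\varepsilon^{-1-1/p}f(\varepsilon^{1/p}u)$. On any fixed ball for $|\cdot|_\sigma$, and for small $h$, the map $F$ and its first two derivatives are uniformly bounded. They differ from those of $\theta f_0$ by $O(h^{1/p})$.

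**Linearized operators.** Consider families $V(\theta)=(V^1,V^2)$, $\theta\in[1,2]$, with the symmetries of $F'(u)$ for $u\in\mathcal Y$. That is, the time Fourier coefficients are real, $V^1$ is even in $t$, $V^2=0$ for (W), and $V$ is even in each $x_i$ in the Dirichlet case of (B). Call $V$ *admissible at scale $N$* if
$$|V-\theta V_*|_\sigma\le c_*,$$
where $c_*\in(0,1]$ is fixed in §4. Let $\pi_N$ be the projection onto $|n|\le N$, and set
$$Tw=V^1w+V^2\bar w,\qquad L_N=\pi_N(D-T)\pi_N.$$
On $\pi_N\mathcal Y$, the operator $L_N$ is self-adjoint and bounded below, with compact resolvent.

**Proposition 4.** *There are $c_*,h_*,\delta_*,N_*>0$ with the following property. Let $N\ge N_*$ and $h\le h_*$, and let $V$ be admissible at scale $N$. For $\theta$ outside an open set of measure at most $N^{-\delta_*}$, the operator $L_N$ is invertible and*
$$\|L_N^{-1}g\|_\sigma\le e^{8\eta N}\|g\|_\sigma .$$
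*The exceptional set is empty if $h\le h_1(N)$, where $h_1(N)>0$ does not depend on $V$.*

It suffices to prove invertibility in $L^2$ together with

$$L_Nw=g\quad\Longrightarrow\quad\max_ne^{\sigma|n|}\|w_n\|\le e^{7\eta N}\max_ne^{\sigma|n|}\|g_n\|. \tag{2.3}$$

Indeed, take $E=4\lambda N^2$. Then
$$w=\mathbf 1_{A\le E}\,w+D^{-1}\mathbf 1_{A>E}(\pi_NTw+g).$$
By (2.1), $D^{-1}\mathbf 1_{A>E}\pi_N$ has norm $O(h)$ both in $L^2$ and in $\|\cdot\|_\sigma$. A Neumann series gives
$$\|w\|_\sigma\le2\|\mathbf 1_{A\le E}\,w\|_\sigma+\|g\|_\sigma\le N^Ce^{7\eta N}\|g\|_\sigma,$$
which is enough for large $N$.

## 3. Proposition 4 implies Theorem 1

**First approximation.** Let $y_n=(A-\lambda n^b)^{-1}\psi_n$, with the inverse taken on the orthogonal complement of the kernel. By (2.1), $y_n\in X$. Put
$$u^{(0)}=q+h\theta\sum_{n\in S}y_ne^{int},\qquad S=\{n:h\langle n\rangle^b\|y_n\|_X\le\|\psi_n\|_X\}.$$
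By the bifurcation equation, the residual $g^{(0)}=Du^{(0)}-F(u^{(0)})$ is
$$g^{(0)}=-\theta\sum_{n\notin S}\psi_ne^{int}+\varsigma h\theta^2\sum_{n\in S}n^by_ne^{int}+\theta f_0(q)-F(u^{(0)}).$$
Hence $|u^{(0)}-q|_{\sigma_*}+|g^{(0)}|_{\sigma_*}\le Cr(h)$, where
$$r(h)=h^{1/p}+\sum_n\langle n\rangle^se^{\sigma_*|n|}\min\{\|\psi_n\|_X,\ h\langle n\rangle^b\|y_n\|_X\}.$$
By dominated convergence, $r(h)\to0$ as $h\to0$. If $q$ has finitely many harmonics, the sum has finitely many terms. Under the Diophantine bound in item 3, $\|y_n\|_X\le C\langle n\rangle^C\|\psi_n\|_X$. In both cases $r(h)\le Ch^{1/p}$.

**Iteration.** Fix a large $N_0$ and let $N_k=(3/2)^kN_0$. Let $\sigma_k,\eta_k$ be given by (2.2), and put $\mathcal M_k=e^{8\eta_kN_k}$. Since $1-(2/3)^\beta\ge\beta/3$,

$$e^{-(\sigma_k-\sigma_{k+1})N_k}\le\mathcal M_k^{-11},\qquad \mathcal M_{k+1}\le\mathcal M_k^{3/2}. \tag{3.1}$$

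Let $G_0=[1,2]$. Suppose $u^{(k)}$ is defined on a closed set $G_k$, with residual $g^{(k)}$ and with $|u^{(k)}-q|_{\sigma_k}$ small. Let $V$ be the coefficients of $T=F'(u^{(k)})$. Extend $V-\theta V_*$ affinely across the gaps of $G_k$, and by constants beyond its endpoints. This does not increase its norm, so the extension of $V$ is admissible.

Remove from $G_k$ the exceptional set of Proposition 4 at scale $N_k$, and call the result $G_{k+1}$. On $G_{k+1}$ define
$$w^{(k)}=-L_{N_k}^{-1}\pi_{N_k}g^{(k)},\qquad u^{(k+1)}=u^{(k)}+w^{(k)}.$$
The operator $L_{N_k}$ has Lipschitz constant $O(N_k^2)$ in $\theta$. The resolvent identity therefore gives $|w^{(k)}|_{\sigma_k}\le\mathcal M_k^3|g^{(k)}|_{\sigma_k}$. The new residual is
$$g^{(k+1)}=(1-\pi_{N_k})(g^{(k)}-Tw^{(k)})-\big[F(u^{(k+1)})-F(u^{(k)})-Tw^{(k)}\big].$$
By (3.1),
$$|g^{(k+1)}|_{\sigma_{k+1}}\le C\mathcal M_k^{-8}|g^{(k)}|_{\sigma_k}+C\mathcal M_k^6|g^{(k)}|_{\sigma_k}^2 .$$
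Thus $x_k=\mathcal M_k^{14}|g^{(k)}|_{\sigma_k}$ satisfies $x_{k+1}\le C\mathcal M_k^{-1}(x_k+x_k^2)$.

Choose $N_0$ so that $\mathcal M_0\ge2C$. With $N_0$ fixed, $x_0=O(r(h))$, so $x_0\le1$ for small $h$. By induction,
$$x_k\le x_0,\qquad |w^{(k)}|_{\sigma_k}\le\mathcal M_k^{-11}x_0,\qquad |u^{(k)}-q|_{\sigma_k}=O(r(h))$$
uniformly in $k$. So the iteration continues indefinitely.

**Convergence.** Since $w^{(k)}$ is supported in $|n|\le N_k$,
$$\sum_n\exp\Big(\sigma_\infty|n|+\frac\beta{300}|n|^{1-\beta}\Big)\|w_n^{(k)}\|_X\le\mathcal M_k^{-10}x_0 .$$
On $G=\bigcap G_k$ the iterates converge in this algebra norm. As $A$ is closed, the limit satisfies $Au_n=\alpha n^bu_n+h[F(u)]_n$. This proves items 2 and 3 and the first bound in item 1. Moreover,
$$|[1,2]\setminus G|\le\sum_{k:\ h>h_1(N_k)}N_k^{-\delta_*}\longrightarrow0\qquad(h\to0).$$
Let $\mathcal E$ be the union of the sets $hG$ over all small $h=2^{-j}$. It has density one at $0$.

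**Spatial regularity in case (B).** Choose $C_2$ so that the symbol of $A-\alpha n^b$ is at least $1$ for $|\xi|>C_2\langle n\rangle$. Let $\chi$ be the projection onto these modes. For small $c'$, the function $(1-\chi)u$ is uniformly bounded in the algebra with norm $\sum e^{c'(|n|+|\xi|)^{1-\beta}}|\hat u(n,\xi)|$.

Since $D^{-1}\chi=O(h)$, the map $y\mapsto D^{-1}\chi F((1-\chi)u+y)$ is a contraction of the unit ball of this algebra. It is also a contraction of the unit ball of the unweighted algebra, where its fixed point is $\chi u$. The two fixed points coincide, which completes item 1. ∎

## 4. A polynomial bound in $L^2$

Let $\tau=5$ in case (A) and $\tau=d+5$ in case (B).

**Lemma 5.** *For suitable $c_*,h_*,N_*$, we have $\|L_N^{-1}\|\le N^\tau$ outside a set of $\theta$ of measure at most $N^{-1}$. This set is empty if $h\le h_1(N)$.*

*Proof.* Let $L_Nw=Ew$ with $\|w\|=1$ and $|E|\le c_*$. Let $\Pi_n$ project onto $\ker(A-\lambda n^b)$. For $|n|\le N$,

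$$(A-\lambda n^b)w_n=h\big((Tw)_n+Ew_n-\varsigma\theta n^bw_n\big), \tag{4.1}$$

$$\varsigma\theta n^b\Pi_nw_n=\Pi_n\big((Tw)_n+Ew_n\big). \tag{4.2}$$

We claim that for any given $R$, if $c_*$, $h_*$ and $1/N_*$ are small enough, then

$$\sum_n|n|^b\|w_n\|^2\ge R. \tag{4.3}$$

Otherwise there is a sequence of counterexamples with $c_*,h,1/N\to0$ and $\theta$ convergent. Their tails in $n$ are uniformly small. By (4.1), $(1-\Pi_n)w_n\to0$ for each $n$, and each $\Pi_n$ has finite rank. So a subsequence converges to a unit vector of $\mathcal K$. By (4.2) the limit solves the linearized bifurcation equation, contradicting (ND).

For (S), we have $A-\alpha n\ge c|n|$ when $n\le-C$, so the eigenvalue equation gives $\sum_{n<0}|n|\|w_n\|^2\le C$. For both equations, therefore, $\sum n^b\|w_n\|^2\ge R-C$.

Let $E_i(\theta)$ be the eigenvalues of $L_N(\theta)$ in increasing order. They are continuous in $\theta$. Suppose $|E_i(\theta)|<c_*$, and take any sequence $\theta'\to\theta$. By compactness of the resolvent, unit eigenvectors $w'$ for $E_i(\theta')$ converge along a subsequence to a unit eigenvector $w$ for $E_i(\theta)$. We have
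$$(E_i(\theta')-E_i(\theta))\langle w',w\rangle=\langle(L_N(\theta')-L_N(\theta))w',w\rangle .$$
Since $T$ is uniformly Lipschitz, it follows for large $R$ that
$$\liminf_{\theta'\to\theta}\ \varsigma\,\frac{E_i(\theta')-E_i(\theta)}{\theta'-\theta}\ge\sum_n n^b\|w_n\|^2-C\ge1 .$$
Thus $\varsigma E_i$ increases with slope at least $1$ while it lies in $(-c_*,c_*)$, and so crosses this interval at most once. Hence $\{|E_i|<N^{-\tau}\}$ has measure at most $2N^{-\tau}$.

By min–max, the number of $i$ for which $E_i(\theta)\le1$ for some $\theta$ is at most
$$(2N+1)\,\#\{j:\lambda_j\le CN^2\}\le CN^{\tau-2}.$$
This proves the measure bound.

Finally, fix $N$. Equation (4.1) gives $\|(1-\Pi)w\|\le C_Nh$, and (4.2) gives $\sum n^{2b}\|\Pi_nw_n\|^2\le C$. If $R>C+1$ and $h\le h_1(N)$, this contradicts (4.3). So $L_N$ then has no eigenvalue in $[-c_*,c_*]$. ∎

## 5. Proof of Proposition 4 under the Weyl bound

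### 5.1 Windows

For (W) put $\mathbf w_n=w_n$, $\mathbf D_n=D_n$ and $\mathbf T_k=V^1_k$. For (S) put
$$\mathbf w_n=\begin{pmatrix}w_n\\w_{-n}\end{pmatrix},\qquad \mathbf D_n=\begin{pmatrix}D_n&0\\0&D_{-n}\end{pmatrix},\qquad \mathbf T_k=\begin{pmatrix}V_k^1&V_k^2\\V_{-k}^2&V_{-k}^1\end{pmatrix}.$$
In this notation, $D-T$ acts by the matrix $\mathbf D_n\delta_{nn'}-\mathbf T_{n-n'}$. We have $\mathbf T_k^*=\mathbf T_{-k}$ and

$$\sum_k\langle k\rangle e^{\sigma|k|}\|\mathbf T_k\|\le C. \tag{5.1}$$

For a finite interval $I\subset\mathbb Z$, let $\mathbf L_I$ be the self-adjoint restriction of this matrix to $I$. Set
$$\delta=\frac1{100},\qquad \ell=\lfloor N^{\delta/2}\rfloor,\qquad \rho=\eta/\sigma .$$
Since $\beta\le\delta/4$, the quantity $e^{\eta\ell}$ grows faster than every power of $N$.

For $m\in\ell\mathbb Z$, call the window $I_m=[m-\ell,m+2\ell)$ *good* if $\mathbf L_{I_m}$ is invertible and

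$$\|\mathbf L_{I_m}^{-1}(n,n')\|\le e^{\eta\ell-\sigma|n-n'|}\qquad(n,n'\in I_m). \tag{5.2}$$

Otherwise call it *bad*.

**Lemma 6.** *Let $N^{1/2}\le M\le N$. Outside a set of $\theta$ of measure $CM^{-2\delta}$, at most $\rho M/(4\ell)$ of the windows with $M<m\le2M$ are bad. If $h\le h_1(N)$, none is bad.*

We first deduce (2.3). Apply Lemma 5, and apply Lemma 6 to every power of two $M\in[N^{1/2},N]$. The total excluded measure is at most $CN^{-\delta}$, and nothing is excluded if $h\le h_1(N)$.

Cover $[0,N]$ by the blocks $[m,m+\ell)$, $m\in\ell\mathbb Z$. Call a block, and its points, *bad* if its window is bad, or $m\le2N^{1/2}$, or $m+2\ell>N$. For large $N$ there are at most $\rho N/\ell$ bad blocks. Let $Z$ be the set of integers in $[0,N]$ within distance $\ell$ of a bad point, so that $\#Z\le3\rho N$.

Define an even weight by
$$\varphi(n)=(\sigma-3\eta)\,\#\{0\le j<|n|:\{j,j+1\}\not\subset Z\}.$$
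It is $(\sigma-3\eta)$-Lipschitz and constant on each maximal interval of $Z$. Also

$$\sigma|n|-6\eta N\le\varphi(n)\le\sigma|n|\qquad(|n|\le N). \tag{5.3}$$

Let $L_Nw=g$, and put $U=\max e^{\varphi(n)}\|\mathbf w_n\|$ and $U_0=\max e^{\varphi(n)}\|\mathbf g_n\|$.

If $n$ lies in a good block with window $I$, then
$$\mathbf w_n=\sum_{n'\in I}\mathbf L_I^{-1}(n,n')\Big(\mathbf g_{n'}+\sum_{n''\notin I}\mathbf T_{n'-n''}\mathbf w_{n''}\Big).$$
Here $|n-n''|\ge\ell$. So (5.1), (5.2) and the Lipschitz bound on $\varphi$ give

$$e^{\varphi(n)}\|\mathbf w_n\|\le Y:=C\ell\,(e^{\eta\ell}U_0+e^{-2\eta\ell}U). \tag{5.4}$$

The same bound holds at $-n$ by symmetry.

Now let $J$ be a maximal interval of $Z$, and let $\chi$ be the projection onto $|n|\in J$. It preserves $\mathcal Y$. The commutator $L_N\chi w-\chi g$ is a sum of terms $\pm\mathbf T_{n-n'}\mathbf w_{n'}$ in which exactly one of $|n|,|n'|$ lies in $J$. For each such term,
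$$\varphi|_J-\varphi(n')\le(\sigma-3\eta)|n-n'|.$$
If $|n'|$ is good, we use (5.4). If $|n'|$ is bad, then $|n-n'|>\ell$ by the definition of $Z$, and we gain a factor $e^{-3\eta\ell}$. Summing with (5.1) gives $e^{\varphi|_J}\|L_N\chi w\|\le CNY$. By Lemma 5, $e^{\varphi|_J}\|\chi w\|\le CN^{\tau+1}Y$.

Every point of $[0,N]$ is good or lies in $Z$. Therefore
$$U\le CN^{\tau+2}(e^{\eta\ell}U_0+e^{-2\eta\ell}U),$$
and so $U\le e^{2\eta\ell}U_0$ for large $N$. With (5.3), this proves (2.3).

**Preliminaries for Lemma 6.** In that lemma $\ell\le M^\delta$ and $\rho\ge M^{-\delta}$, and all windows lie in $[M/2,3M]$. We use the submultiplicative norm
$$\|B\|_*=\max_n\sum_{n'}e^{\sigma|n-n'|}\|B(n,n')\|$$
and two observations.

**(a)** By (5.1) and a Neumann series, there is a constant $R$ such that a window is good whenever $\|\mathbf D_n^{-1}\|\le1/R$ throughout it. For fixed $n\ne0$ and small $h$, every eigenvalue of $\mathbf D_n$ has modulus at least $|n|^b$. This proves the last sentence of Lemma 6.

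**(b)** Suppose that for each $\theta$ some indices $n\in[M/2,3M]$ are marked, that the integral over $\theta$ of their number is at most $CM^{1-4\delta}$, and that windows with no marked index are good. Each index lies in three windows. So Markov's inequality proves Lemma 6, with exceptional measure at most $CM^{-4\delta}\ell/\rho\le CM^{-2\delta}$.

### 5.2 Proof of Lemma 6 for (W)

The point is that nearly resonant states at different time frequencies are weakly coupled on average. Put
$$Q=M^{4\delta},\qquad K=M^{10\delta},\qquad \widetilde D_n=D_n-\mathbf T_0,\qquad P_n=\mathbf 1_{[-K,K]}(D_n).$$
Throughout, $n$ and $n+k$ lie in $[M/2,3M]$, and $0<|k|<3\ell$.

**Diagonal blocks.** Mark $n$ if $\|\widetilde D_n^{-1}\|>Q$. The eigenvalues of $\widetilde D_n$ move monotonically in $\theta$ with speed at least $cM^2$. By (A), only $O(M^2)$ of them can enter $[-1,1]$. So each $n$ is marked on a set of measure $O(1/Q)$.

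**Couplings.** Let $S$ be an operator on $H$, independent of $\theta$, with $\|S\|\le C$. We claim that for each $k$,

$$\int_1^2\sum_n\|P_{n+k}SP_n\|_{\rm HS}^2\,d\theta\le CK^2. \tag{5.5}$$

In an eigenbasis of $A$, the entry $S_{ij}$ contributes only when
$$|\lambda_j-\alpha n^2|\le Kh,\qquad|\lambda_i-\alpha(n+k)^2|\le Kh.$$
These conditions imply $\lambda_j\le CM^2$ and
$$\lambda_i/\lambda_j=(1+k/n)^2+O(K/M^2).$$
The function $n\mapsto(1+k/n)^2$ is monotone, with derivative at least $cM^{-2}$ in modulus. Hence for each $(i,j)$ only $O(K)$ values of $n$ are possible. For each of them, the first condition confines $\theta$ to an interval of length $O(K/M^2)$. Finally, by (A),
$$\sum_{j:\lambda_j\le CM^2}\ \sum_i|S_{ij}|^2\le CM^2.$$
Multiplying these three bounds proves (5.5).

Let $S_k(\theta)=e^{\sigma|k|}\mathbf T_k(\theta)$. These operators are uniformly bounded and uniformly Lipschitz. Divide $[1,2]$ into $\lceil K\rceil$ equal intervals, and choose a point $\theta_\nu$ in each. For $\theta$ in the $\nu$-th interval, also mark $n$ if
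$$\|P_{n+k}(\theta)S_k(\theta_\nu)P_n(\theta)\|>1/K\quad\text{for some }k.$$
Sum (5.5) over $\nu$ and $k$. The integral of the total number of marked indices is at most
$$CM/Q+CK^5\ell\le CM^{1-4\delta}+CM^{51\delta}\le CM^{1-4\delta}.$$

**Windows with no marked index are good.** On such a window $I$ we have $\|P_{n+k}S_k(\theta)P_n\|\le C/K$. Moreover,
$$(1-P_n)\widetilde D_n^{-1}=(1-P_n)D_n^{-1}(1+\mathbf T_0\widetilde D_n^{-1})$$
has norm at most $CQ/K$, and so does its adjoint. Inserting $P+(1-P)$ on both sides of $S_k$ gives
$$\|\widetilde D_{n+k}^{-1}S_k\widetilde D_n^{-1}\|\le CQ^2/K.$$
Write $\mathbf L_I=\widetilde D-O$, where $O$ is off-diagonal, and let $B=\widetilde D^{-1}O$. Then
$$\|B\|_*\le CQ,\qquad\|B^2\|_*\le C\ell Q^2/K\le CM^{-\delta}.$$
Therefore $\mathbf L_I^{-1}=(1-B^2)^{-1}(1+B)\widetilde D^{-1}$ satisfies $\|\mathbf L_I^{-1}\|_*\le CQ^2\le e^{\eta\ell}$. Observation (b) completes the proof. ∎

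### 5.3 Proof of Lemma 6 for (S)

We need a sampling lemma.

**Lemma 7.** *Let $J\ge2$, and let $\Sigma\subset\mathbb R$ have finite measure. Let $\mathcal N(x)$ count the integers $j\in(J,2J]$ for which the interval with centre $x+\log j$ and radius $J^{-3/2}$ lies in $\Sigma$. There is an absolute constant $C_0$ such that, for $\kappa> C_0|\Sigma|$,*
$$|\{x:\mathcal N(x)>\kappa J\}|\le C_0\kappa^{-2}J^{-1/2}|\Sigma|.$$

*Proof.* Let $\Phi_a\ge0$ be the Fejér kernel on $\mathbb R$, with $\hat\Phi_a(t)=(1-|t|/a)_+$. Put
$$\mathcal N_a(x)=\sum_{J<j\le2J}(\mathbf 1_\Sigma*\Phi_a)(x+\log j).$$
Since $\int_{|x|\le1/a}\Phi_a\ge c$, we have $\mathcal N\le C\mathcal N_{J^{3/2}}$. The points $\log j$ are $1/(2J)$-separated, and $\Phi_J(x)\le CJ/(1+J^2x^2)$. Hence $\mathcal N_J\le CJ|\Sigma|$ everywhere.

Van der Corput's second derivative test [Ti, Theorem 5.9] gives
$$\Big|\sum_{J<j\le2J}j^{it}\Big|\le C\big(|t|^{1/2}+J|t|^{-1/2}\big).$$
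The function $\hat\Phi_{J^{3/2}}-\hat\Phi_J$ is bounded by $\min(1,|t|/J)$ and vanishes for $|t|>J^{3/2}$. Its product with this sum is therefore $O(J^{3/4})$. By Plancherel,
$$\|\mathcal N_{J^{3/2}}-\mathcal N_J\|_{L^2}^2\le CJ^{3/2}|\Sigma|.$$
Chebyshev's inequality finishes the proof. ∎

For (S) we have $\sigma=N^{-\beta}$, and $\rho=\beta/300$ is a constant.

**The case $h\le M^{-4\delta}$.** Mark $n$ if $|\lambda_j-\alpha n|<Rh$ for some $j$. By (A), only $O(M)$ indices $j$ can occur. For each, the bound $|\lambda_j-\lambda n|\le ChM$ leaves $O(1+hM)$ values of $n$. Each pair $(j,n)$ occurs on a set of $\theta$ of measure $O(1/M)$. So the integral of the number of marked indices is $O(1+hM)=O(M^{1-4\delta})$. Since $D_{-n}\ge cM\ge R$, observations (a) and (b) apply.

**The case $h>M^{-4\delta}$.** There are three steps.

*Step 1: a criterion in terms of eigenvalues.* By (5.1), conjugating $\mathbf L_I$ by $e^{\pm\sigma n}$ changes it by at most $C_1\sigma$ in norm. This gives the Combes–Thomas bound
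$$\|(\mathbf L_I-z)^{-1}(n,n')\|\le\frac2{|\operatorname{Im}z|}e^{-\sigma|n-n'|}\qquad\text{for }|\operatorname{Im}z|\ge2C_1\sigma .$$
Without the exponential factor, the bound holds for all non-real $z$.

Let $r=18C_1\sigma/\rho$, which is at most $1$ for large $N$. On the circle $|z|=r$, the exponential bound holds outside a fraction $\rho/9$ of the circle. The mean of $\log(2/|\operatorname{Im}z|)$ over the circle is $\log(4/r)$.

Let $E_i$ be the eigenvalues of $\mathbf L_I$ in increasing order, and suppose none is zero. Each scalar matrix element of the resolvent is meromorphic, with simple poles among the $E_i$. Jensen's formula and $|n-n'|\le3\ell$ give
$$\log\|\mathbf L_I^{-1}(n,n')\|\le-\sigma|n-n'|+\frac{\eta\ell}3+\log\frac4r+\sum_i\log_+\frac r{|E_i|}.$$
For large $N$ we have $\log(4/r)\le\eta\ell/3$. So the window is good provided that

$$\sum_i\log_+\frac r{|E_i|}\le\frac{\eta\ell}3. \tag{5.6}$$

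*Step 2: all windows are nearly translates of one operator.* Split $\mathbf L_{I_m}$ according to the two components of $\mathbf w$. The first diagonal block is $\mathsf H(\theta)-y$, where
$$y=\frac{\alpha m}h,\qquad \mathsf H(\theta)=\big(h^{-1}(A-\alpha k)\delta_{kk'}-V^1_{k-k'}\big)_{-\ell\le k,k'<2\ell}.$$
The second diagonal block is at least $cM$, and the off-diagonal blocks are bounded. Thus
$$\mathbf L_{I_m}\ge(\mathsf H-y-C/M)\oplus(cM/2).$$
By min–max, each $E_i\le1$ is within $C/M$ of the $i$-th eigenvalue of $\mathsf H-y$.

The operator $\mathsf H$ does not depend on $m$, and its Lipschitz constant in $\theta$ is $O(\ell)$. Divide $[1,2]$ into $O(\ell^2)$ intervals, on each of which $\mathsf H$ varies by at most $1/(2\ell)$. Fix one interval, and let $e_i$ be the eigenvalues of $\mathsf H$ at one of its points. Throughout this interval,

$$|E_i-(e_i-y)|\le1/\ell\qquad\text{whenever }E_i\le1. \tag{5.7}$$

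Only indices with $e_i\le5\lambda M/h$ occur here, and we discard the others. By (A), $O(\ell M)$ indices remain.

Let $S$ be the set of $y'\ge\lambda M/(4h)$ such that
$$\min_i|e_i-y'|<\frac4\ell\qquad\text{or}\qquad\sum_i\log_+\frac{2r}{|e_i-y'|}>\frac{\eta\ell}3 .$$
We have $\int\log_+(2r/|x|)\,dx=4r$, and $r/\eta$ is a constant. Markov's inequality gives $|S|\le CM$.

Suppose some $y'\in[y-1/\ell,y+1/\ell]$ is not in $S$. Then (5.7) gives $|E_i|\ge|e_i-y'|/2>0$ whenever $|E_i|\le r$, and (5.6) follows. So for a bad window, $[y-1/\ell,y+1/\ell]\subset S$.

*Step 3: sampling.* Put
$$J=M/\ell,\qquad m=j\ell,\qquad x=\log\alpha,\qquad \Sigma=\{\log(hy'/\ell):y'\in S\}.$$
Then $|\Sigma|\le Ch$. If $I_m$ is bad, $\Sigma$ contains an interval centred at $x+\log j$ of radius
$$\frac{ch}{\ell M}\ge cM^{-1-5\delta}\ge J^{-3/2}.$$
Apply Lemma 7 with $\kappa=\rho/4$, which is allowed when $h_*$ is small. The exceptional set of $x$ has measure $O(hJ^{-1/2})$. Since $|dx/d\theta|\ge ch$, the exceptional set of $\theta$ has measure $O(J^{-1/2})$. Summing over the intervals of Step 2 gives $C\ell^2J^{-1/2}\le CM^{-2\delta}$. ∎

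This proves Proposition 4 in case (A).

## 6. Proof of Proposition 4 on tori and cubes

Here $\sigma=N^{-\beta}$. We use the Fourier sites $z=(n,\xi)$ with $|n|\le N$, and the folded sites $z^*=(|n|,|\xi_1|,\dots,|\xi_d|)$. After complexification, $D$ is diagonal and $T$ has the matrix
$$\hat V^1(n-n',\xi-\xi')+\hat V^2(n+n',\xi-\xi').$$
The complexification of $\pi_N\mathcal Y$ is defined by parity conditions. So it is preserved by multiplication by any function of $z^*$.

For a matrix $Y$, let $[[Y]]$ be the supremum of all row and column sums of
$$|Y(z,z')|\,\langle z^*-z'^*\rangle^s\,e^{\sigma||n|-|n'||}.$$
This norm is submultiplicative and dominates the $\ell^2$ operator norm. There is a constant $R$ with $[[T]]\le R/2$ for all admissible $V$. We may assume $Rh\le1$.

Call a site $z$, and its fold $z^*$, *singular* if $|D(z')|<R$ for some $z'$ with $z'^*=z^*$. Given a large integer $B$, join two singular folded sites if their distance is at most $B$. Call the connected components *clusters*. We need a cluster bound that is uniform in $h$ and uses no arithmetic assumption on $\lambda$ or $\mu$.

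**Lemma 8.** *There is $\Gamma=\Gamma(d)\ge3$ such that, outside a set of $\theta$ of measure $C/B$, the coordinate $n$ varies by at most $B^\Gamma$ on each cluster. Nothing needs to be excluded if $h\le h_1(N)$.*

*Proof.* For fixed $N$ and small $h$, singular sites satisfy $|n|^b\le R$. This proves the last sentence.

*The wave equation with $h\le B^{-8}$.* A singular site satisfies $\operatorname{dist}(\alpha n^2-\mu,\mathbb Z)\le Rh$. Suppose $n$ varies by at least $B^3$ on a cluster. Consecutive values of $n$ in the cluster differ by at most $B$. Among the first $B^2$ gaps, some value $a$ occurs at least $B$ times. So the cluster contains time frequencies
$$n,\quad n+a,\quad n+a',\quad n+a+a',\qquad 1\le a\le B,\quad B-1\le a'\le B^3 .$$
Taking the second difference gives $\operatorname{dist}(2aa'\alpha,\mathbb Z)\le4Rh$. Thus $\alpha$ is within $Ch/B$ of a rational with denominator at most $2B^4$. These rationals are $B^{-8}/4$-separated, so only $O(1)$ of them are relevant. The corresponding set of $\theta$ has measure $O(1/B)$.

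*All other cases.* We use Bourgain's chain argument. Let $z_i=(n_i,\xi_i)$ be a chain of distinct singular folded sites with steps of length at most $B$. We first define integer vectors $x_i$, each repeated $O(1)$ times, and a symmetric bilinear form $\mathsf Q$, such that

$$|\mathsf Q(x_i,x_j-x_i)|\le C(B|i-j|)^2. \tag{6.1}$$

For the beam and Schrödinger equations, take $x_i=\xi_i$ and the Euclidean form. Singularity gives $P(|\xi_i|^2)=\alpha^{1/b}n_i+O(1)$. By convexity, $|P(j)-P(j')|\ge P(1)|j-j'|$ for integers $j,j'\ge0$. Hence $\big||\xi_i|^2-|\xi_j|^2\big|\le CB|i-j|$, and (6.1) follows. Gram determinants of independent integer vectors are at least $1$.

For the wave equation with $h>B^{-8}$, take $x_i=z_i$ and the form associated with $|\xi|^2-\alpha n^2$. It is $O(1)$ at singular sites, which gives (6.1). Outside a set of $\theta$ of measure $CB^{-9}/h\le C/B$,
$$|a-\alpha a'|\ge B^{-9}|a'|^{-2}\qquad(a,a'\in\mathbb Z,\ a'\ne0).$$
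The $\mathsf Q$-Gram determinant of independent integer vectors has the form $a-\alpha a'$ with $a,a'\in\mathbb Z$, because the time part has rank at most one. Also $(a,a')\neq(0,0)$, because $\alpha=-1$ gives the Euclidean Gram determinant.

Thus in all these cases, independent integer vectors of length at most $L^2$, with $L\ge B$, have Gram determinant at least $L^{-C_d}$ in modulus. Here and below $C_d$ depends only on $d$.

Fix a large integer $\gamma=\gamma(d)$, and put $L_0=B$ and $L_{k+1}=L_k^\gamma$. Suppose the chain has $L_{d+2}$ steps. To each subchain attach the span of the differences of its $x_i$. Pass from length $L_{k+1}$ to length $L_k$ whenever this can lower the dimension of the span. The dimension drops at most $d+1$ times. So we find $L\ge B$ and a subchain of length $L^\gamma$, with span $W$, all of whose subchains of length $L$ also have span $W$.

For each $x_i$ in this subchain, choose a basis of $W$ among the vectors $x_j-x_i$ with $|j-i|\le L$. By (6.1) and Cramer's rule, the $\mathsf Q$-orthogonal projection of $x_i$ onto $W$ has length at most $L^{C_d}$. Differences of the $x_i$ lie in $W$, so the $x_i$ form a set of diameter at most $2L^{C_d}$. Counting lattice points gives $L^\gamma\le CL^{C_d(d+1)}$, which is false for large $\gamma$.

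So every chain has fewer than $L_{d+2}$ steps, and we may take $\Gamma=\gamma^{d+2}+1$. ∎

Now fix $B=\lfloor N^{\beta/\Gamma}\rfloor$ and $s=(\tau+1)\Gamma/\beta$, and exclude the sets of Lemmas 5 and 8. Write $L_N$ in blocks, with index $1$ for the singular sites and $0$ for the others. A Neumann series gives $[[L_{00}^{-1}]]\le C$. The Schur complement
$$\mathcal S=L_{11}-L_{10}L_{00}^{-1}L_{01}$$
satisfies $[[\mathcal S-D_{11}]]\le C$. On the parity subspace, $\mathcal S^{-1}$ is a block of $L_N^{-1}$, so $\|\mathcal S^{-1}\|\le N^\tau$.

On each cluster, let $\varphi$ be the minimum of $\sigma|n|$ over that cluster. By Lemma 8, $|\varphi-\sigma|n||\le1$. The matrix $e^\varphi\mathcal Se^{-\varphi}-\mathcal S$ has entries only between different clusters. Its norm is therefore at most $CB^{-s}\le N^{-\tau}/2$. Hence
$$\|e^{\sigma|n|}\mathcal S^{-1}e^{-\sigma|n|}\|\le CN^\tau .$$
The block inversion formula gives the same bound for $L_N^{-1}$. This implies (2.3), and completes the proofs of Proposition 4 and Theorem 1. ∎

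## 7. Applications

### Proof of Corollary 2

The heat kernel of $\Delta$ is bounded by $Ct^{-d/2}$ for $t\le1$. For an open set this follows by comparison with $\mathbb R^d$. Taking the trace shows that $-\Delta$ has $O(E^{d/2})$ eigenvalues below $E$. Integrating $t^{k-1}e^{-t}e^{t\Delta}$ shows that $(1-\Delta)^{-k}$ maps $L^2$ to $L^\infty$ when $k>d/4$. So (A) holds in all three cases.

Let $\Lambda_j$ be the eigenvalues of $-\Delta$, and let $\Lambda$ be that of $\phi$. Exclude the countably many $\mu$ for which $\Lambda_j+\mu=n(\Lambda+\mu)$ for some $j$ and some integer $n\ge2$. Take $\lambda=\Lambda+\mu$, or its square for the plate equation.

Then $\mathcal K$ is spanned by $e=\phi\cos t$ or $e=\phi e^{it}$. The bifurcation equation for $q=\kappa e$ reads
$$\varsigma\kappa=c\kappa^3\int a\phi^4,\qquad c>0 .$$
With $\varsigma=\operatorname{sign}\int a\phi^4$ it has a simple nonzero root. This is (ND). ∎

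### Proof of Corollary 3

Rescale the sides to length $\pi$, and let $\varsigma$ be the sign of the cubic term. Then $\mathcal K$ has an orthogonal basis of functions
$$e_{n,\xi}=\cos nt\prod_{i=1}^d\sin\xi_ix_i,\qquad n,\xi_i\ge1,$$
all with the same $L^2$ norm. Each $\xi$ occurs with at most one $n$. The only basis element with $n=1$ is $e=e_{1,(1,\dots,1)}$. The bifurcation equation is $-q_{tt}=\Pi q^3$.

Let $\|\cdot\|_W$ be the sum of the moduli of the Fourier coefficients on $\mathbb T^{d+1}$. It is an algebra norm, $\Pi$ does not increase it, and $\|e_{n,\xi}\|_W=1$. Direct expansion gives
$$\Pi e^3=(3/4)^{d+1}e+(-1)^d4^{-d-1}e_{3,(3,\dots,3)}.$$
For $n\ge2$ we also have

$$\|\Pi(e^2e_{n,\xi})\|_W\le\tfrac12 . \tag{7.1}$$

Indeed, $\cos^2t\cos nt$ has three distinct harmonics, with coefficients $\frac14,\frac12,\frac14$. The projection $\Pi$ keeps at most one of them for each spatial mode.

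**Existence.** Let $z\in\mathcal K$ have only odd harmonics $n\ge3$, with $\|z\|_W\le0.01$. By (7.1),
$$\|\Pi(e+z)^3-\Pi e^3\|_W\le0.015+0.0003+0.000001<1/64 .$$
Write $\Pi(e+z)^3=\gamma(z)e+Y(z)$, where $Y$ has only odd harmonics $n\ge3$. Then
$$\gamma\ge\tfrac{26}{64},\quad\|Y\|_W\le\tfrac2{64}\quad(d=2),\qquad\qquad\gamma\ge\tfrac{77}{256},\quad\|Y\|_W\le\tfrac5{256}\quad(d=3).$$
The map $z\mapsto\gamma(z)^{-1}(-\partial_t^2)^{-1}Y(z)$ is continuous. It is compact, since each $n$ carries finitely many modes. Its values have norm at most $2/234$ for $d=2$ and $5/693$ for $d=3$, both less than $0.01$.

By Schauder's theorem the map has a fixed point $z$, and $q=\gamma^{-1/2}(e+z)$ solves the bifurcation equation. The inequalities above have room to spare. So the same argument works with a weight $\exp(\sigma_0|n|)$ in the norm, for small $\sigma_0>0$. We take the fixed point in that norm, and then $q_n$ decays exponentially.

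**Non-degeneracy.** Let $\mathcal J=-\partial_t^2-3\Pi q^2$ on $\mathcal K$. For $n\ge2$, the absolute column sum of the symmetric matrix $3\Pi q^2$ at $(n,\xi)$ is at most
$$3\gamma^{-1}\big(\|\Pi(e^2e_{n,\xi})\|_W+0.0201\big).$$
By (7.1), this is less than $3.85$ for $d=2$ and less than $5.2$ for $d=3$. For $d=3$ and $n=2$, the only mode is $\xi=(2,2,2)$. There $\|\Pi(e^2e_{n,\xi})\|_W=\frac1{16}+\frac1{256}$, so the column sum is less than $1$.

In every case the column sum is less than $n^2$. Hence $\mathcal J$ is positive definite on the hyperplane spanned by the modes with $n\ge2$. On the other hand, $\langle\mathcal Jq,q\rangle=-2\int q^4<0$.

Suppose $\mathcal Jw=0$, and write $w=\kappa q+w'$ with $w'$ in that hyperplane. Then $\langle\mathcal Jw',w'\rangle=\kappa^2\langle\mathcal Jq,q\rangle$. This forces $\kappa=0$ and $w'=0$, and proves (ND). ∎

### Joint analyticity

Consider the wave equation on a planar domain or on $\mathbb T^2$, with $f$ analytic in $(x,v)$. By item 2 of Theorem 1, $u$ extends holomorphically to complex times $t+iy$ with $|y|$ small. Since $u_{tt}+u_{yy}=0$, the extension is a bounded weak solution of
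$$-\omega^2(u_{tt}+2u_{yy})-\Delta u+\mu u=\varepsilon^{-1/p}f(x,\varepsilon^{1/p}u).$$
This is an analytic semilinear elliptic system for the real and imaginary parts of $u$. Its bounded weak solutions are smooth by elliptic regularity, and smooth solutions of analytic elliptic systems are analytic [Mo]. So $u$ is real-analytic in $(t,x)$ in the interior of the domain. On the square, under the parity condition of [GP], odd reflection gives analyticity up to the boundary.
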